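\documentclass[epj,onecolumn]{webofc}

\usepackage[varg]{txfonts}
\usepackage{microtype}
\usepackage{bm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\beqa{\begin{eqnarray}}
\def\eeqa{\end{eqnarray}}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}

\title{An associative celestial algebra for multiple soft radiation in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{%
Soft gluons of a single helicity generate a current algebra on the celestial
sphere. When both helicities are present, the operator product expansion (OPE)
depends on energy fractions, and successive collinear limits disagree: this has
been read as an obstruction to associativity. We show that, at tree level, the
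obstruction is removed by completing the operator algebra. We begin with the bulk
recursion for soft currents, and use it to define normal-ordered products of
energy-labelled currents and of the vertex operators representing hard partons.
These products are analytic at coincident points and obey a finite Wick theorem,
with explicitly determined contractions. The resulting OPE converges in an explicit
domain and is associative, for any number of gluons, any helicities and any energy
ratios. We then show that all tree-level soft currents are the unique solution of
one local equation on the sphere: a zero-energy Schr\"odinger equation, in which
gluon energies act as masses, with contact interactions joining at most three points.
}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:introduction}

The amplitude for emitting one soft gluon has simple poles on the celestial sphere,
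located at the directions of the hard partons. Multiple emission is harder to picture
in two dimensions. Three gluons with energies $\omega_r$ and celestial coordinates
$z_r$ can come from a single parent, whose propagator has the denominator
\beq
\label{eq:origin}
  (q_1+q_2+q_3)^2 \, = \, 2 \Big( \omega_1 \omega_2 |z_{12}|^2
  + \omega_1 \omega_3 |z_{13}|^2 + \omega_2 \omega_3 |z_{23}|^2 \Big) \, ,
\eeq
where $z_{rs} = z_r - z_s$. This does not factor into holomorphic and
anti-holomorphic parts, nor into energies and angles. It does, however, have a
two-dimensional meaning: it is proportional to the moment of inertia of three masses
$\omega_r$ placed at the points $z_r$. We will build on this elementary remark.

The celestial description of soft radiation starts from the fact that gluons of equal
helicity generate a Kac--Moody algebra~\cite{He}. Colour-dipole infrared poles are
reproduced by vertex operators of a free boson~\cite{Magnea21}, and the leading poles
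of loop corrections to single emission have recently been matched to a
Wess--Zumino--Witten model~\cite{WZW}. For opposite helicities, the operator product
expansion (OPE) depends on how the soft limits are taken~\cite{He,McLoughlin}. Magnea
and Zunino~\cite{MZ1,MZ2} examined the uniform soft limit for two and three gluons.
They found that the OPE must be weighted by energy fractions, and that successive
collinear limits give order-dependent answers. They concluded that this OPE is not
associative, and suggested operators carrying energy labels as a possible way forward.

Several related results are available for hard gluons. The leading OPE follows from
splitting amplitudes~\cite{Fan,Pate}, and the difficulty caused by poles such as
\eq{eq:origin} was analysed in Refs.~\cite{Ball,BHP}. The two-gluon OPE is known to
all orders in the separation in the maximally-helicity-violating (MHV)
sector~\cite{Adamo,Ren}. Closest to our approach, Guevara, Hu and
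Pasterski~\cite{GHP} introduced two-particle operators, computed their leading OPE
coefficients in (anti-)holomorphic limits, and checked associativity at that order for
equal helicities; see also Refs.~\cite{Calkins,Ahn}. On the bulk side, tree-level soft
currents are known at every multiplicity~\cite{BG89,Liu}. To our knowledge, a
convergent and associative OPE has not been established outside such special sectors
and limits.

Here we construct one for soft currents, at arbitrary multiplicity and for all
helicities, and we find the local field equation which determines its correlators.
We work throughout at tree level and at leading power in the uniform soft limit, with
fixed positive gluon energies. In Section~\ref{sec:bulk} we write the known bulk
recursion in celestial variables. In Section~\ref{sec:algebra} we prove a Wick theorem,
deduce convergence and associativity, and identify the operators missing from the
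triple-emission test of Refs.~\cite{MZ1,MZ2}. In Section~\ref{sec:equation} we derive
the field equation and prove that its solution is unique.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Multiple soft emission in celestial variables}
\label{sec:bulk}

We write gluon momenta as $q_r = \omega_r \beta(z_r)$, and define
\beq
  \beta(z) = \frac{1}{\sqrt2} \big( 1 + z \bar z, \, z + \bar z, \,
  - \mathrm{i} (z - \bar z), \, 1 - z \bar z \big) \, , \quad
  \varepsilon_+ = \partial \beta \, , \quad
  \varepsilon_- = \bar\partial \beta \, , \quad
  \eta = \partial \bar\partial \beta \, .
\eeq
The non-vanishing scalar products are $\beta(z) \cdot \beta(w) = |z-w|^2$,
$\varepsilon_+(z) \cdot \beta(w) = \bar z - \bar w$,
$\varepsilon_-(z) \cdot \beta(w) = z - w$,
$\varepsilon_+ \cdot \varepsilon_- = -1$ and $\eta \cdot \beta = 1$. To a set $B$ of
gluons we associate a total energy, a centre, and moments of inertia,
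\beq
\label{eq:inertia}
  \omega_B = \sum_{r \in B} \omega_r \, , \quad
  Z_B = \sum_{r \in B} \frac{\omega_r z_r}{\omega_B} \, , \quad
  I_B(w) = \sum_{r \in B} \omega_r |z_r - w|^2 \, , \quad
  I_B = I_B(Z_B) \, .
\eeq
The total momentum is $Q_B = \omega_B \beta(Z_B) + I_B \, \eta$. Gluon and eikonal
denominators are therefore $Q_B^2 = 2 \omega_B I_B$ and $\beta(w) \cdot Q_B = I_B(w)$.

We label a gluon by $\xi = (\omega, z, \lambda)$, where
$\lambda = (\lambda^+, \lambda^-)$ is a pair of elements of the complexified gauge
algebra, one for each helicity. The celestial current $j(\xi)$ is linear in $\lambda$:
the choice $\lambda = (T^a,0)$ gives the positive-helicity current $j^a(\omega,z)$, and
$\lambda = (0,T^a)$ gives $\bar j^a(\omega,z)$. Neither is assumed to be
(anti-)holomorphic. Hard partons are represented by vertex operators $V_i(w_i)$. For
$X = \{\xi_1, \ldots, \xi_m\}$, the normalised correlators are defined in terms of the
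tree-level soft current $S^{(m)}$, stripped of couplings, by
\beq
\label{eq:G}
  G(X) \, \equiv \, \Big\langle j(\xi_1) \cdots j(\xi_m) \,
  \prod_{i=1}^n V_i(w_i) \Big\rangle \, = \, \omega_1 \cdots \omega_m \, S^{(m)} \, ,
  \qquad G(\emptyset) = 1 \, .
\eeq

At tree level, $S^{(m)}$ is the sum of all eikonal attachments of gluon trees to the
hard lines, and it is gauge invariant when acting on colour
singlets~\cite{BG89,CG,Liu}. The trees $J_B$ are the coefficients of the multilinear
solution $A = \sum_B J_B \, e^{-Q_B \cdot x}$ of the Yang--Mills
equations~\cite{BG88,Rosly}. With factors of $\mathrm{i}$ absorbed, so that the
covariant derivative is $\partial - [A, \cdot\,]$, they obey
\beq
\label{eq:YM}
  Q_B^2 J_B^\nu - Q_B^\nu \, Q_B \! \cdot \! J_B = \!
  \sum_{(K,L)} \! \Big\{ Q_L^\nu \big[ J_K^\mu, J_{L \mu} \big]
  - \big[ (Q_K + 2 Q_L) \! \cdot \! J_K, J_L^\nu \big] \Big\}
  - \!\!\! \sum_{(K,L,M)} \!\!\! \big[ J_K^\mu, [ J_{L \mu}, J_M^\nu ] \big] \, ,
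\eeq
where the sums run over ordered partitions of $B$. In the gauge $\eta \cdot A = 0$ we
can write
\beq
  J_B \, = \, \omega_B \Big( C_B^+ \, \varepsilon_+(Z_B)
  + C_B^- \, \varepsilon_-(Z_B) \Big) + N_B \, \eta \, ,
\eeq
with $C = \lambda$ and $N = 0$ for a single gluon. Contracting \eq{eq:YM} with $\eta$
and with $\varepsilon_-(Z_B)$, and setting $\zeta = Z_K - Z_L$, gives
\beqa
\label{eq:projected}
  \omega_B^2 N_B & \!\! = \!\! & \sum_{(K,L)} \omega_K \omega_L
  (\omega_L - \omega_K) \, [C_K^+, C_L^-] \, , \nonumber \\
  2 \omega_B^2 I_B C_B^+ & \!\! = \!\! & \sum_{(K,L)}
  \frac{\omega_K^2 \omega_L^2}{\omega_B} \, \zeta \,
  \Big( [C_K^+, C_L^-] + [C_K^-, C_L^+] \Big)
  + \!\! \sum_{(K,L,M)} \!\! \omega_K \omega_L \omega_M
  \big[ C_K^+, [C_L^-, C_M^+] \big] \nonumber \\
  && - \sum_{(K,L)} \omega_L \Big[ 2 \omega_K \omega_L
  \big( \bar\zeta \, C_K^+ + \zeta \, C_K^- \big)
  + (\omega_K + 2 \omega_L) N_K , \, C_L^+ \Big] \, .
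\eeqa
Here and below, minus components follow by exchanging $+ \leftrightarrow -$ and
$z \leftrightarrow \bar z$. We now treat each set $B$ as a new gluon, with the
{\it fused label} $\xi_B = (\omega_B, Z_B, C_B)$. Eliminating $N$, we find
\beq
\label{eq:C}
  I_B \, C_B \, = \, \sum_{\pi \vdash B} v \big( \xi_K : K \in \pi \big) \, ,
\eeq
where $\pi$ runs over unordered partitions of $B$. The vertex $v$ vanishes unless it
has two or three arguments. Denoting by $y_r$ the energy fractions within the set at
hand, it is given by
\beqa
\label{eq:v2}
  v^+(\xi_1,\xi_2) & \!\! = \!\! & - \frac{\omega_1 \omega_2}{\omega_{12}}
  \Big\{ \bar z_{12} [\lambda_1^+, \lambda_2^+]
  + z_{12} \Big( y_1^2 [\lambda_1^+, \lambda_2^-]
  + y_2^2 [\lambda_1^-, \lambda_2^+] \Big) \Big\} \, , \\
\label{eq:v3}
  v^+(\xi_1,\xi_2,\xi_3) & \!\! = \!\! & \omega_{123} \, y_1 y_2 y_3
  \sum_{(r,s,t)} \frac{y_r - y_s y_t}{(y_r + y_s)^2} \,
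  \big[ [\lambda_r^+, \lambda_s^-], \lambda_t^+ \big] \, ,
\eeqa
with the last sum over permutations of $(1,2,3)$. These are the usual light-front
vertices (see, for example, Ref.~\cite{CKS}), and $C_B$ is the multi-collinear splitting
amplitude. By induction, $C_B$ is translation invariant and homogeneous of degree
$1 - |B|$ in the coordinates.

A tree couples to a hard line at $w$ through
$E_B \equiv \beta(w) \cdot J_B = \sum_{\pi \vdash B} e(\xi_K : K \in \pi)$, where $e$
vanishes unless it has one or two arguments, and
\beqa
\label{eq:e}
  e(\xi) & \!\! = \!\! & \omega \big[ (\bar z - \bar w) \lambda^+
  + (z - w) \lambda^- \big] \, , \nonumber \\
  e(\xi_1,\xi_2) & \!\! = \!\! & \omega_{12} \, y_1 y_2 (y_2 - y_1)
  \Big( [\lambda_1^+, \lambda_2^-] + [\lambda_1^-, \lambda_2^+] \Big) \, .
\eeqa
The objects $G$, $C$, $E$, $v$ and $e$ are all {\it families}: functions of a finite set
of labels, linear in each $\lambda_r$ and rational in $z_r$ and $\bar z_r$. We write
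$F_X$ or $F(X)$ interchangeably, and multiply families according to
$(F * F')(X) = \sum_{K \subseteq X} F(K) F'(X \setminus K)$. Let $W$ be the sum of all
attachments to one line, with $W(\emptyset) = 1$. Singling out the attachment closest
to the hard scattering, the eikonal rules become
\beq
\label{eq:W}
  I_B(w) \, W_B \, = \, (W * E)_B \, , \qquad \quad
  G \, = \, W_1 * \cdots * W_n \, ,
\eeq
where $W_i$ is evaluated at $w = w_i$, with the generators $\bm T_i$. The factors $W_i$
commute with each other, and $W_B$ is homogeneous of degree $-|B|$ in the differences
$z_r - w$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A celestial construction for products of soft currents}
\label{sec:algebra}

The functions $C_B$ and $W_B$ give the leading singularities when gluons approach each
other or a hard line. We will see that they also account for {\it all} subleading
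singularities, provided each parent gluon is placed at the centre $Z_B$ of its daughters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Normal ordering on the celestial sphere}
\label{subsec:normal}

We define normal-ordered products, recursively in the number of currents, by
\beqa
\label{eq:normal}
  \prod_{r \in X} j(\xi_r) & \!\! = \!\! & \sum_{\pi \vdash X}
  \no{\prod_{B \in \pi} j(\xi_B)} \, , \nonumber \\
  \prod_{r \in X} j(\xi_r) \, V(w) & \!\! = \!\! & \sum_{K \subseteq X} W_K
  \sum_{\pi \vdash X \setminus K} \no{\prod_{B \in \pi} j(\xi_B) \, V(w)} \, .
\eeqa
The definition makes no reference to other insertions in the correlator. For two gluons
of opposite helicity, it reads
\beq
\label{eq:mixed}
  j^{a_1}(\omega_1,z_1) \, \bar j^{a_2}(\omega_2,z_2) \, = \,
  - \mathrm{i} f^{a_1 a_2 a} \left[ \frac{y_1^2}{\bar z_{12}} \,
  j^a(\omega_{12}, Z_{12}) + \frac{y_2^2}{z_{12}} \,
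  \bar j^a(\omega_{12}, Z_{12}) \right] + \no{j^{a_1} \bar j^{a_2}} \, ,
\eeq
where the overall sign follows from $j^a(z) V(w) \sim T^a V(w)/(z-w)$. Note that the
energy fractions are squared, whereas Ref.~\cite{MZ2}, with the same normalisation of
currents, quotes first powers. The difference is the
$\varepsilon_1 \cdot \varepsilon_2$ term of the three-gluon vertex, which turns $y_1$
into $y_1 - y_1 y_2 = y_1^2$. The squares agree with the standard splitting
amplitudes~\cite{Fan,Pate}. This correction alone does not remove the mismatch between
successive limits, as we will see in Section~\ref{subsec:triple}.

To treat several normal-ordered products at once, we divide the insertions into
{\it clusters}, each containing at most one vertex operator, and denote this assignment
by $\cX$. We define two operations on families,
\beq
\label{eq:Omega}
  (\Omega_\cX F)(X) = \sum_{\pi} F \big( \xi_B : B \in \pi \big) \, , \qquad
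  (\cM_\cX F)(X) = \sum_{P} F \big( (\omega_P, Z_P, v(P)), \, X \setminus P \big) \, .
\eeq
Each block of the partition $\pi \vdash X$ must lie within one cluster, and $P$ runs
over pairs and triples lying within one cluster. Fused labels stay in the cluster of
their constituents. The operator $\Omega_\cX$ is invertible, since
$(\Omega_\cX F)(X) - F(X)$ involves $F$ only with fewer arguments. We drop the
subscript when there is a single cluster. In bulk language, $\Omega$ is a tree-level
M{\o}ller operator; its self-dual analogue underlies the field redefinition of
Ref.~\cite{Mansfield}.

We need two properties of $\Omega_\cX$. The first is that it respects products,
\beq
\label{eq:product}
  \Omega_\cX (F * F') \, = \, (\Omega_\cX F) * (\Omega_\cX F') \, .
\eeq
Indeed, both sides sum over a partition $\pi$ and an assignment of its blocks to the two
factors. Fusion preserves the energy and the centre of each subset, so the same argument
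applies to any number of factors, combined by any multilinear map whose coefficients
depend on those energies and centres. It follows that $\Omega_\cX^{-1}$ has the same
property.

For the second property, let $h$ denote multiplication of $F(X)$ by either $I_X$ or
$I_X(w)$. Then
\beq
\label{eq:intertwine}
  h \, \Omega_\cX \, = \, \Omega_\cX \, \big( h + \cM_\cX \big) \, .
\eeq
To see this, note that fusing the blocks of $\pi$ lowers $h$ by $\sum_{B \in \pi} I_B$,
by the parallel-axis theorem. Thus $h \, \Omega_\cX F - \Omega_\cX h F$ is a sum over
$\pi$ and over one block $B \in \pi$, in which $C_B$ is replaced by $I_B C_B$. By
\eq{eq:C}, this splits $B$ into two or three blocks joined by $v$. The result is a sum
over partitions with a marked pair or triple of blocks in the same cluster, which is
$\Omega_\cX \cM_\cX F$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A Wick theorem for soft currents}
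\label{subsec:wick}

For a vertex operator at $w$, let $F'$ denote the family equal to $F$ on subsets of its
cluster, and zero otherwise. We define the {\it contractions} between clusters by
\beq
\label{eq:contractions}
  \widehat C \, = \, \Omega_\cX^{-1} C \, , \qquad \quad
  \widehat W \, = \, \Omega_\cX^{-1} \big( W'^{\,-1} * W \big) \, ,
\eeq
where $W'^{\,-1}$ is the inverse for the product $*$, and we set
$\hat\xi_B = (\omega_B, Z_B, \widehat C_B)$. Our key claim is that
{\it contractions have no singularities when points within a cluster collide}.

Consider first $\widehat C$. On subsets of one cluster, $C = \Omega_\cX \iota$, where the
family $\iota$ equals $\lambda$ on a single label and vanishes otherwise. On such subsets,
therefore, $\widehat C = \iota$. If instead $B$ meets at least two clusters, we apply
$\Omega_\cX^{-1}$ to \eq{eq:C}, using \eq{eq:intertwine} on the left and the product
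property on the right. This gives
\beq
\label{eq:Chat}
  I_B \, \widehat C_B \, = \, \sum_{\pi \vdash B}
  v \big( \hat\xi_K : K \in \pi \big) - \big( \cM_\cX \widehat C \big)_B \, .
\eeq
Next, $\widehat W(\emptyset) = 1$, while $\widehat W$ vanishes on non-empty subsets of
the cluster of $w$, where $W' = W$. Since $I_B(w)$ is additive in $B$, multiplication by
it is a derivation of the product $*$. \eq{eq:W} then implies
$I(w) \, W'^{\,-1} = - E' * W'^{\,-1}$, so that $Y = W'^{\,-1} * W$ obeys
$I(w) \, Y = Y * E - E' * Y$. Applying $\Omega_\cX^{-1}$, we get
\beq
\label{eq:What}
  I_B(w) \, \widehat W_B \, = \, \big( \widehat W * \widehat E
  - \widehat E' * \widehat W - \cM_\cX \widehat W \big)_B \, , \qquad
  \widehat E_B = \sum_{\pi \vdash B} e \big( \hat\xi_K : K \in \pi \big) \, ,
\eeq
which we need only when $B$ is not contained in the cluster of $w$.

The right-hand sides of Eqs.~(\ref{eq:Chat}) and (\ref{eq:What}) involve the unknown
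family only with fewer arguments, and $v$ and $e$ are polynomial in the coordinates. By
induction, every contraction is a polynomial divided by {\it admissible denominators},
which are of two kinds:
\beq
\label{eq:admissible}
  I_B \ \ \mbox{with $B$ meeting at least two clusters} \, ; \quad \ \
  I_B(w_i) \ \ \mbox{with $B$ not inside the cluster of $V_i$} \, .
\eeq
Here the members of $B$ are original points, or centres of groups of points from one
cluster, carrying the summed energy. A centre lies in the convex hull of its cluster.
Admissible denominators are thus strictly positive whenever the convex hulls of different
clusters are disjoint, which proves the claim.

Two consequences follow. Let $G_\cX$ be the correlator in which each cluster is normal
ordered. Applying \eq{eq:normal} to every cluster gives
$G = W_1' * \cdots * W_n' * \Omega_\cX G_\cX$. By Eqs.~(\ref{eq:W}) and
(\ref{eq:product}),
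\beq
\label{eq:GX}
  G_\cX \, = \, \widehat W_1 * \cdots * \widehat W_n \, .
\eeq
Hence {\it normal-ordered products are real-analytic at coincident points}, in every
correlator. We may therefore define {\it local operators} $O(z)$ by differentiating a
normal-ordered product with respect to the positions of its currents, and setting all
positions equal to $z$. They are labelled by monomials in
$\partial^p \bar\partial^q j^a(\omega)$ and $\partial^p \bar\partial^q \bar j^a(\omega)$,
possibly multiplied by one $V$. We call $\omega_O$ the sum of the gluon energies in $O$.

Secondly, take clusters $X_1, \ldots, X_k$, with union $X$, containing one vertex
operator in total, and keep all other insertions fixed. Write
$\cN_\cX F = W' * \Omega_\cX F$, and let $R$ be the correlator with $X$ normal ordered as
a whole. The plain product of operators equals both $\cN_\cX G_\cX$ and
$\cN R = W * \Omega R$. Therefore
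$G_\cX = \cN_\cX^{-1} \cN R = \widehat W * \Omega_\cX^{-1} \Omega R$. By the product
property, $\Omega_\cX^{-1}$ simply replaces each $C_B$ in $\Omega R$ by $\widehat C_B$.
We obtain the {\it Wick theorem}
\beq
\label{eq:wick}
  \no{\prod_{r \in X_1} j(\xi_r)} \cdots \no{\prod_{r \in X_k} j(\xi_r) \, V(w)}
  \, = \, \sum_{K \subseteq X} \widehat W_K \sum_{\pi \vdash X \setminus K}
  \no{\prod_{B \in \pi} j \big( \hat\xi_B \big) \, V(w)} \, .
\eeq
Without a vertex operator, $\cN_\cX = \Omega_\cX$ and only $K = \emptyset$ appears.
\eq{eq:wick} is an exact identity with finitely many terms. Unlike in a free theory, a
contraction may join any number of currents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Convergence and associativity of the OPE}
\label{subsec:ope}

We now differentiate \eq{eq:wick}, collapse each cluster $X_\alpha$ to a point
$x_\alpha$, and Taylor expand the normal-ordered products on the right about a point
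$x$. If a vertex operator is present, $x$ is always taken to be its position. The result
is the OPE
\beq
\label{eq:ope}
  O_1(x_1) \cdots O_k(x_k) \, = \, \sum_O
  c^{\,O}_{O_1 \ldots O_k}(x_1, \ldots, x_k; x) \, O(x) \, .
\eeq
The coefficients are rational, regular for distinct $x_\alpha$, and independent of the
other insertions. They are computed by Eqs.~(\ref{eq:Chat}) and (\ref{eq:What}), and they
are colour matrices if a vertex operator is present. We claim that \eq{eq:ope} converges
absolutely in any correlator, provided
\beq
\label{eq:domain}
  \sum_{\alpha=1}^k \omega_{O_\alpha} |x_\alpha - x|^2 \, < \,
  \rho^2 \, \equiv \, \frac{\omega_0 \, d^2}{12} \, .
\eeq
Here $\omega_0$ is the smallest gluon energy in the correlator, and $d$ is the distance
from $x$ to the nearest of the remaining local operators.

To prove this, consider a normal-ordered cluster with positions $z_r = x + u_r$. Treat
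$u_r$ and $\bar u_r$ as independent complex variables, with
$\|u\|, \|\bar u\| < \rho$ in the norm $\|u\|^2 = \sum_r \omega_r |u_r|^2$. An admissible
denominator has the form $I = \sum_r \omega_r \chi_r \bar\chi_r$, with
$\chi_r = z_r - Z_B$ or $\chi_r = z_r - w_i$. If it depends on $u$, its value $I^0$ at
$u = \bar u = 0$ involves two points at least a distance $d$ apart, so that
$I^0 \geq \omega_0 d^2/2 = 6 \rho^2$. Replacing points by their centre, and subtracting
$Z_B$, are both orthogonal projections for this norm. Hence $\chi$ and $\bar\chi$ move by
less than $\rho$, and the Cauchy--Schwarz inequality gives
\beq
  \big| I - I^0 \big| \, \leq \, 2 \rho \sqrt{I^0} + \rho^2 \, \leq \,
  \left( \frac{2}{\sqrt6} + \frac16 \right) I^0 \, < \, I^0 \, .
\eeq
Any family with admissible denominators is therefore holomorphic in this domain. The
domain is a union of polydiscs centred at the origin, so the Taylor series converges
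there absolutely and locally uniformly, together with its derivatives. By \eq{eq:GX},
this applies to each of the finitely many terms on the right of \eq{eq:wick}. Their
arguments lie in the domain, since $\sum_B \omega_B |Z_B - x|^2$ does not exceed the
left-hand side of \eq{eq:domain}. This proves convergence.

Associativity of an OPE, in the standard sense (see, for example, Ref.~\cite{Hollands}),
is the statement that
\beq
\label{eq:assoc}
  \sum_{O'} c^{\,O'}_{O_1 O_2}(x_1, x_2; x') \; c^{\,O}_{O' O_3}(x', x_3; x)
  \, = \, c^{\,O}_{O_1 O_2 O_3}(x_1, x_2, x_3; x) \, ,
\eeq
when $x_1$ and $x_2$ are close enough to $x'$. To prove it, let $F_O$ be the coefficient
of $O(x)$ in the formal Taylor expansion of a normal-ordered product. This is a family
which is polynomial in the coordinates. For $\cX = \{X_1|X_2|X_3\}$, the right-hand side
of \eq{eq:assoc} is by definition a derivative of $\cN_\cX^{-1} \cN F_O$. With
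$\cY = \{X_1 X_2|X_3\}$, we can write
\beq
  \cN_\cX^{-1} \cN F_O \, = \, \cN_\cX^{-1} \cN_\cY \,
  \Big( \cN_\cY^{-1} \cN F_O \Big) \, .
\eeq
By the Wick theorem, the family in brackets has denominators admissible for $\cY$. It
therefore equals its Taylor series about $x'$ in the first cluster. After the derivatives
defining $O_3$ are taken, this series is $\sum_{O'} F_{O'} \, c^{\,O}_{O' O_3}$. The
operator $\cN_\cX^{-1} \cN_\cY$ does not act on $X_3$, and is a finite sum of evaluations
at centres, so it can be applied term by term. It turns $F_{O'}$ into the function whose
derivatives define $c^{\,O'}_{O_1 O_2}$. This establishes \eq{eq:assoc}, with absolute
convergence for
\beq
\label{eq:assoc-domain}
  \omega_{O_1} |x_1 - x'|^2 + \omega_{O_2} |x_2 - x'|^2 \, < \,
  \frac{\omega_0 \, |x' - x_3|^2}{12} \, .
\eeq
The right-hand side of \eq{eq:assoc} is symmetric in the three operators. All three ways
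of performing successive OPEs therefore {\it sum to the same rational function}. The
proof is unchanged for more operators and for any other grouping.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Mixed-helicity triple emission}
\label{subsec:triple}

Let us see how this works for helicities $(+,+,-)$, with colours $T_1, T_2, T_3$, in
units where $\omega_{123} = 1$. We set $y_{rs} = y_r + y_s$, $u = Z_{12} - z_3$ and
$u' = z_1 - Z_{23}$, so that
\beq
\label{eq:I123}
  I_{123} \, = \, \frac{y_1 y_2}{y_{12}} |z_{12}|^2 + y_{12} y_3 |u|^2 \, = \,
  \frac{y_2 y_3}{y_{23}} |z_{23}|^2 + y_1 y_{23} |u'|^2 \, .
\eeq
\eq{eq:C} gives $C^+_{123} = \varphi \, [T_1,[T_2,T_3]] + (1 \leftrightarrow 2)$, with
\beq
\label{eq:phi}
  I_{123} \, \varphi \, = \, y_{12}^3 y_3 \frac{u}{z_{12}}
  + \frac{y_1}{y_{23}} \left( y_2^2 \frac{\bar u'}{\bar z_{23}}
  + y_1^2 y_3^2 \frac{u'}{z_{23}} \right)
  - y_1 y_2 y_3 \frac{y_2 - y_1 y_3}{y_{23}^2} \, .
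\eeq
Using $y_2 + y_1 y_3 = y_{12} y_{23}$, and writing $Z = Z_{123}$, this can be rearranged
as
\beq
\label{eq:phi2}
  \varphi \, = \, \frac{1}{z_1 - Z} \left[ \frac{y_2^2}{y_{23} \, \bar z_{23}}
  + \frac{y_3^2 \, (Z - z_3)^3}{z_{12} \, z_{23} \, I_{123}} \right] \, .
\eeq
The residue at $I_{123} = 0$ has the Parke--Taylor form, which checks the vertices in
Eqs.~(\ref{eq:v2}) and (\ref{eq:v3}). From \eq{eq:phi}, the two successive collinear
limits are
\beq
\label{eq:limits}
  \varphi \ \stackrel{z_{12} \to 0}{\longrightarrow} \
  \frac{y_{12}^2}{z_{12} \bar z_{23}} \, , \qquad \quad
  \varphi \ \stackrel{z_{23} \to 0}{\longrightarrow} \
  \frac{y_2^2}{y_{23}^2} \frac{1}{z_{12} \bar z_{23}}
  + \frac{y_1^2 y_3^2}{y_{23}^2} \frac{1}{\bar z_{12} z_{23}} \, .
\eeq
They disagree, as found in Refs.~\cite{MZ1,MZ2}. Each of them, however, is only the
leading term of a sum of the form of \eq{eq:assoc}, and both sums converge to $\varphi$.

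In the first channel, the next term comes from $O' = \no{j^{a_1} j^{a_2}}$. Its
contraction with $\bar j^{a_3}$ follows from \eq{eq:Chat} with $\cX = \{12|3\}$. At
$z_1 = z_2$ the term with $\cM_\cX$ vanishes, and we find
\beqa
\label{eq:composite}
  \widehat C^+_{123} & \!\! = \!\! & \frac{y_1^2 y_3}{y_{23}} \,
  \frac{[T_1,[T_2,T_3]]}{|u|^2} + (1 \leftrightarrow 2) \, , \nonumber \\
  \widehat C^-_{123} & \!\! = \!\! & \frac{y_1 y_3^2}{y_{12}} \,
  \frac{[T_1,[T_2,T_3]]}{u^2} + (1 \leftrightarrow 2) \, .
\eeqa
The second line agrees with Ref.~\cite{GHP}, once the parent of the pair is moved from
$Z_{12}$ to $z_2$. The first line is not captured by the holomorphic limit used there,
although it is equally singular on the real sphere.

Finally, rescale $z_{12}$ and $\bar z_{12}$ by a complex number $t$, at fixed $u$. By
Eqs.~(\ref{eq:I123}) and (\ref{eq:phi2}), $\varphi$ has poles at
$t^2 = - y_{12} y_3 |u|^2 / I_{12}$. Infinitely many operators are thus needed in
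\eq{eq:assoc}, and the sum diverges for $I_{12} > y_{12} y_3 |u|^2$. When gluon $3$ is the
softest, \eq{eq:assoc-domain} is therefore optimal up to its numerical constant. In
particular, no radius of convergence can be uniform in the energy ratios.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A local field equation for the celestial theory}
\label{sec:equation}

The Wick theorem contains contractions of every multiplicity, so one might fear that the
celestial theory needs infinitely many independent inputs from the bulk. We now show that
the vertices $v$ and $e$ suffice, since they define a local equation which determines all
correlators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Soft currents as harmonic functions}
\label{subsec:harmonic}

The Laplacian for particles of masses $\omega_r$ is
\beq
  \Delta \, = \, \sum_r \frac{1}{\omega_r} \, \partial_{z_r} \partial_{\bar z_r} \, .
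\eeq
Within each block it separates into a Laplacian for the centre, with mass $\omega_B$,
and one for the relative coordinates. Since $C_B$ depends only on the latter,
\beq
\label{eq:chain}
  \Delta \Big[ F \big( \xi_B : B \in \pi \big) \Big] \, = \,
  (\Delta F) \big( \xi_B : B \in \pi \big) + \sum_{B \in \pi}
  F \big( \ldots, (\omega_B, Z_B, \Delta C_B), \ldots \big) \, .
\eeq
Furthermore, if $I$ is the squared radius in $k$ complex dimensions, and $H$ is harmonic
and homogeneous of total degree $s$, direct differentiation gives, for $I \neq 0$,
\beq
\label{eq:kelvin}
  \Delta \big( H/I \big) \, = \, (2 - k - s) \, H / I^2 \, .
\eeq
We can now show that $\Delta C = \Delta W = 0$ at generic points, by induction on
$m = |B|$. The vertices $v$ and $e$ are at most linear in the coordinates, hence
harmonic. By \eq{eq:chain}, the right-hand side of \eq{eq:C} is then harmonic. It has
degree $s = 3 - m$ in $k = m - 1$ relative coordinates, so \eq{eq:kelvin} gives
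$\Delta C_B = 0$. In the same way $(W * E)_B$ is harmonic, with $s = 2 - m$ and $k = m$,
and so $\Delta W_B = 0$. It follows that $\Delta$ commutes with $\Omega_\cX$ on rational
functions. Since $\Delta$ is also a derivation of $*$, the contractions $\widehat C$ and
$\widehat W$ are harmonic as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Contact interactions and uniqueness}
\label{subsec:contact}

Interactions are confined to coincident points. We define the distributions
$\tau(P) = \Delta [v(P)/I_P]$ and $\sigma(P) = \Delta [e(P)/I_P(w)]$. Using
$\bar\partial (1/z) = \pi \delta^2(z)$ and the Green function in four real dimensions,
they are
\beqa
\label{eq:contact}
  \tau^+(\xi_1,\xi_2) & \!\! = \!\! & - \frac{\pi \, \omega_{12}}{\omega_1 \omega_2}
  \Big\{ [\lambda_1^+, \lambda_2^+] \, \partial
  + \Big( y_1^2 [\lambda_1^+, \lambda_2^-] + y_2^2 [\lambda_1^-, \lambda_2^+] \Big)
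  \bar\partial \Big\} \, \delta^2(z_{12}) \, , \nonumber \\
  \tau(\xi_1,\xi_2,\xi_3) & \!\! = \!\! &
  - \frac{\pi^2 \omega_{123}}{\omega_1 \omega_2 \omega_3} \,
  v(\xi_1,\xi_2,\xi_3) \, \delta^2(z_{12}) \, \delta^2(z_{23}) \, , \nonumber \\
  \sigma(\xi) & \!\! = \!\! & \frac{\pi}{\omega}
  \big( \lambda^+ \partial + \lambda^- \bar\partial \big) \, \delta^2(z - w) \, ,
  \nonumber \\
  \sigma(\xi_1,\xi_2) & \!\! = \!\! & - \frac{\pi^2}{\omega_1 \omega_2} \,
  e(\xi_1,\xi_2) \, \delta^2(z_1 - w) \, \delta^2(z_2 - w) \, .
\eeqa
We claim that, for any number of gluons, and in the sense of distributions,
\beq
\label{eq:field}
  \Delta G(X) \, = \sum_{P \subseteq X, \ |P| = 2,3} \!\!
  G \big( (\omega_P, Z_P, \tau(P)), \, X \setminus P \big)
  \, + \, \sum_{i=1}^n \ \sum_{P \subseteq X, \ |P| = 1,2} \!\!
  \sigma_i(P) \, G(X \setminus P) \, ,
\eeq
where $\sigma_i$ is evaluated at $w_i$ with the generators $\bm T_i$. Every term is a
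product of distributions in independent variables, so no regulator is needed.

Denote the first sum by $\cU G$. Both $\Delta$ and $\cU$ are derivations of $*$. By
\eq{eq:W}, it is then enough to show that $C$ and $W$ are locally integrable and obey
\beq
\label{eq:single}
  \Delta C \, = \, \cU C \, , \qquad \quad
  \Delta W \, = \, \cU W + \sigma * W \, .
\eeq
We use induction on $m$, first for $C$ and then for $W$. We call {\it origin} the
configuration where all gluons coincide, in the case of $C$, or all sit at $w$, in the
case of $W$.

At any other configuration, group coincident points into clusters. Nearby, we have
$C = \Omega_\cX \widehat C$ and $W = W' * \Omega_\cX \widehat W$, where $\widehat C$ and
$\widehat W$ are smooth and harmonic. The only singular factors are functions $C_B$ and
$W_K$ already covered by the induction, and they depend on independent variables. Local
integrability follows. Moreover, \eq{eq:chain} holds for distributions. Inserting the
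induction hypothesis yields exactly the contact terms of \eq{eq:single} which lie within
one cluster, while the remaining ones have no support nearby. Thus \eq{eq:single} holds
away from the origin.

Near the origin, $C_B$ has degree $1 - m$ in $2m - 2$ real dimensions, and $W_B$ has
degree $-m$ in $2m$ real dimensions, so both are integrable. The difference between the
two sides of each identity in \eq{eq:single} is supported at the origin, with degree
$-m-1$ for $C$ and $-m-2$ for $W$. In $D$ real dimensions, a non-zero homogeneous
distribution supported at a point has degree at most $-D$. The difference therefore
vanishes for $m \geq 4$ in the case of $C$, and for $m \geq 3$ in the case of $W$.

The lowest cases, $m = 2$ for $C$ and $m = 1$ for $W$, hold by the definition of $\tau$
and $\sigma$. In the two remaining cases the difference is a multiple of a delta
function, which we can measure with a test function depending only on the radius. The
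terms of $C_{123} - v(\xi_1,\xi_2,\xi_3)/I_{123}$ and of
$W_{12} - e(\xi_1,\xi_2)/I_{12}(w)$ are each odd under an isometry: either
$z_{rs} \to - z_{rs}$ at fixed $Z_{rs}$, or $z_r - w \to w - z_r$. They do not contribute,
and for the same reason neither do the terms containing $\tau(\xi_r,\xi_s)$ or
$\sigma(\xi_r)$. What is left cancels by the definition of $\tau(\xi_1,\xi_2,\xi_3)$ and
$\sigma(\xi_1,\xi_2)$. This proves \eq{eq:field}.

Conversely, {\it \eq{eq:field} determines the soft currents}. It has exactly one solution
in tempered distributions such that $G(\emptyset) = 1$ and, for $m \geq 1$,
$G(t z_1, \ldots, t z_m) \to 0$ as a distribution when $t \to \infty$. The currents in
\eq{eq:W} meet these conditions, since each $W_B$ with $B \neq \emptyset$ is locally
integrable and homogeneous of negative degree about $w$. For uniqueness, note that the
right-hand side of \eq{eq:field} involves fewer than $m$ currents. At the lowest
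multiplicity where two solutions differ, their difference is tempered and harmonic, and
hence a polynomial. The condition at infinity forces it to vanish.

\eq{eq:field} is a zero-energy Schr\"odinger equation for non-relativistic particles in
two dimensions, with static sources at the points $w_i$. The energy fractions in the OPE
are the mass ratios of this system. In the bulk, $\Delta$ is one component of the special
conformal generator, and the contact terms are the eikonal counterpart of the collinear
anomaly of tree amplitudes studied in Ref.~\cite{Bargheer}. The resemblance to a
light-front Hamiltonian is also natural, given the conformal map between the celestial
sphere and a transverse plane~\cite{HM,Hatta,CaronHuot}, although our derivation does not
use that map.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Outlook}
\label{sec:outlook}

We have shown that tree-level soft-gluon radiation admits a consistent local description
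on the celestial sphere, with no restriction on multiplicities, helicities or energy
ratios. Energy-labelled currents and their normal-ordered products close under the Wick
theorem in \eq{eq:wick}, and their OPE is convergent and associative. The mismatch found
in Refs.~\cite{MZ1,MZ2} is the effect of keeping only single currents in the intermediate
channel. All correlators are fixed by \eq{eq:field}, whose only inputs are the four
contact terms in \eq{eq:contact}.

The resulting theory is not a conventional conformal field theory. Holomorphic
factorisation remains broken, and energy labels are retained. Our normal ordering also
singles out the point at infinity, so that M\"obius covariance, which holds for $G$ on
colour singlets, is not manifest. Since the domain of convergence shrinks with the softest
energy, our results do not justify a term-by-term Mellin transform; for Mellin-transformed
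amplitudes with incoming and outgoing particles, obstructions to convergence are in fact
known~\cite{Li}.

The main open question concerns loops, which our proofs do not cover: they rely on the
rationality of the currents, and loop corrections can spoil associativity even in chiral
sectors~\cite{CP}. A natural next step is to ask whether \eq{eq:field}, completed with
terms describing gluon absorption and exchange, reproduces the dipole correlator of
Ref.~\cite{Magnea21} and the single-emission results of Ref.~\cite{WZW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{He}
T. He, P. Mitra, A. Strominger, 2D Kac--Moody symmetry of 4D Yang--Mills theory,
JHEP \textbf{10}, 137 (2016), arXiv:1503.02663.

\bibitem{Magnea21}
L. Magnea, Non-abelian infrared divergences on the celestial sphere,
JHEP \textbf{05}, 282 (2021), arXiv:2104.10254.

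\bibitem{WZW}
L. Magnea, G. Marin, E. Zunino, A celestial WZW model for loop corrections to soft
gluon currents, arXiv:2612.39481.

\bibitem{McLoughlin}
T. McLoughlin, D. Nandan, Multi-soft gluon limits and extended current algebras at
null-infinity, arXiv:1610.03841.

\bibitem{MZ1}
L. Magnea, E. Zunino, Non-abelian soft radiation data for a celestial theory,
Class. Quantum Grav. \textbf{43}, 125007 (2026), arXiv:2512.22104.

\bibitem{MZ2}
L. Magnea, E. Zunino, A celestial viewpoint on infrared divergences in QCD,
arXiv:2610.01366.

\bibitem{Fan}
W. Fan, A. Fotopoulos, T.R. Taylor, Soft limits of Yang--Mills amplitudes and
conformal correlators, JHEP \textbf{05}, 121 (2019), arXiv:1903.01676.

\bibitem{Pate}
M. Pate, A.M. Raclariu, A. Strominger, E.Y. Yuan, Celestial operator products of
gluons and gravitons, arXiv:1910.07424.

\bibitem{Ball}
A. Ball, Celestial locality and the Jacobi identity, JHEP \textbf{01}, 146 (2023).

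\bibitem{BHP}
A. Ball, Y. Hu, S. Pasterski, Multicollinear singularities in celestial CFT,
arXiv:2309.16602.

\bibitem{Adamo}
T. Adamo, W. Bu, E. Casali, A. Sharma, All-order celestial OPE in the MHV sector,
JHEP \textbf{03}, 252 (2023), arXiv:2211.17124.

\bibitem{Ren}
L. Ren, A. Schreiber, A. Sharma, D. Wang, All-order celestial OPE from on-shell
recursion, JHEP \textbf{10}, 080 (2023), arXiv:2305.11851.

\bibitem{GHP}
A. Guevara, Y. Hu, S. Pasterski, Multiparticle contributions to the celestial OPE,
arXiv:2402.18798.

\bibitem{Calkins}
M. Calkins, M. Pate, Multi-particle celestial operator product expansions from the
boundary, arXiv:2601.04329.

\bibitem{Ahn}
C. Ahn, Multi-particle contributions to the celestial algebra in the
$\mathcal{N}=8$ supergravity, arXiv:2607.04611.

\bibitem{BG89}
F.A. Berends, W.T. Giele, Multiple soft gluon radiation in parton processes,
Nucl. Phys. B \textbf{313}, 595 (1989).

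\bibitem{Liu}
A. Liu, Z. Liu, J. Zhang, Multiple soft-gluon emission in QCD: non-abelian
exponentiation at tree level, arXiv:2612.24704.

\bibitem{CG}
S. Catani, M. Grazzini, Infrared factorization of tree-level QCD amplitudes at the
next-to-next-to-leading order and beyond, Nucl. Phys. B \textbf{570}, 287 (2000).

\bibitem{BG88}
F.A. Berends, W.T. Giele, Recursive calculations for processes with $n$ gluons,
Nucl. Phys. B \textbf{306}, 759 (1988).

\bibitem{Rosly}
A.A. Rosly, K.G. Selivanov, On amplitudes in self-dual sector of Yang--Mills theory,
arXiv:hep-th/9611101.

\bibitem{CKS}
C. Cruz-Santiago, P. Kotko, A. Sta\'sto, Recursion relations for multi-gluon off-shell
amplitudes on the light-front and Wilson lines, arXiv:1503.02066.

\bibitem{Mansfield}
P. Mansfield, The Lagrangian origin of MHV rules, arXiv:hep-th/0511264.

\bibitem{Hollands}
S. Hollands, Quantum field theory in terms of consistency conditions I,
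arXiv:0802.2198.

\bibitem{Bargheer}
T. Bargheer, N. Beisert, W. Galleas, F. Loebbert, T. McLoughlin, Exacting
$\mathcal{N}=4$ superconformal symmetry, arXiv:0905.3738.

\bibitem{HM}
D.M. Hofman, J. Maldacena, Conformal collider physics: energy and charge correlations,
arXiv:0803.1467.

\bibitem{Hatta}
Y. Hatta, Relating $e^+e^-$ annihilation to high energy scattering at weak and strong
coupling, arXiv:0810.0889.

\bibitem{CaronHuot}
S. Caron-Huot, Resummation of non-global logarithms and the BFKL equation,
arXiv:1501.03754.

\bibitem{Li}
Y. Li, Landau singularities of celestial amplitudes, arXiv:2612.47129.

\bibitem{CP}
K. Costello, N.M. Paquette, On the associativity of one-loop corrections to the
celestial OPE, arXiv:2204.05301.

\end{thebibliography}
\end{document}
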